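\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,esint}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\delb}{\overline{\partial}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\RCD}{RCD}

\begin{document}
\title[Geometric quantizations of Calabi-Yau manifolds]{The geometric quantizations of Calabi-Yau manifolds and the spectral convergence at large complex structure limits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53D50, 58J50, 32Q25, 53C23}
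\begin{abstract}
We consider the Ricci-flat metrics on a maximal degeneration of polarized Calabi-Yau manifolds of arbitrary dimension. We prove that the $\delb$-Laplacians on any power of the prequantum line bundle subconverge compactly to a finite direct sum of operators, which live on measured Gromov-Hausdorff limits of the frame bundles. Every summand carries at most one holomorphic section, and over a regular point of the base it is the harmonic oscillator. Nothing is assumed about singular fibers. The proof only needs one open set on which the metrics are asymptotically semi-flat.
\end{abstract}
\maketitle

\section{Introduction}
The subject of this article is the K\"ahler quantization of a Calabi-Yau manifold near a large complex structure limit. There the K\"ahler polarization is expected to degenerate to the real polarization of a Lagrangian fibration with singular fibers.

By a \emph{polarized Calabi-Yau manifold} we mean a closed connected K\"ahler manifold $(X,J,\omega,g)$ of complex dimension $n\ge2$, together with a parallel holomorphic volume form $\Omega$ and a hermitian line bundle $(L,\nabla)$ of curvature $-\sqrt{-1}\omega$. We normalize $\Omega$ to have modulus $1$ on unitary frames. Let $S\subset L$ be the unit circle bundle with its connection metric $\hat g$. Sections of $L^k$ are the functions of weight $k$ on $S$, and on them
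\begin{equation}\label{lap}
2\Delta_{\delb}=\nabla^*\nabla-kn=\Delta_{\hat g}-k^2-kn .
\end{equation}

The localization of holomorphic sections at Bohr-Sommerfeld fibers was found by explicit constructions in \cite{BMN,BFMN,Yo}. Hattori \cite{H1} proposed to derive it from the measured Gromov-Hausdorff limits of $(S,\hat g)$. For a class of degenerations he computed these limits near a smooth fiber. They have nonzero functions of weight $k$ exactly at the Bohr-Sommerfeld fibers of $L^k$, and there the limit of \eqref{lap} is
\[
\Delta_{\R^n,k}=\sum_{j=1}^n\Big(-\frac{\partial^2}{\partial y_j^2}+2ky_j\frac{\partial}{\partial y_j}\Big)\quad\text{on }L^2(\R^n,e^{-k\|y\|^2}dy).
\]
The compact convergence of the whole spectrum was then proved by Hattori and Yamashita for nonsingular fibrations \cite{HY1} and for toric manifolds \cite{HY2}. Hattori \cite{H2} proved it for $K3$ surfaces with fibers of type $I_1$, using the gluing description of the metric by Gross and Wilson \cite{GW}.

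In higher dimensions there is no such description. Li \cite{Li1,Li2,Li3}, with the input of Blum and Liu \cite{BL}, has determined the metric on the generic region. This region exhausts the volume. However, a single eigensection lives on a set of vanishing volume, and may lie outside it. The theory of Donaldson and Sun \cite{DS} does not apply either, since the metrics collapse. We show that no description of the singular fibers is needed.

We now state the results. Let $\{X_i\}$ be a sequence of polarized Calabi-Yau manifolds of dimension $n$ with diameters $D_i\to\infty$. We assume the following.
\begin{itemize}
\item[$\heartsuit$] There are a ball $U\subset\R^n$, a continuous real positive definite matrix $(\Theta_{jl})$ on $\overline U$, numbers $T_i$ comparable to $D_i^2$, and holomorphic open embeddings of
\[
\{z\in(\C^\times)^n;\ \xi:=T_i^{-1}(\log|z_1|,\ldots,\log|z_n|)\in U\}
\]
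into $X_i$, on which we have uniformly
\[
\omega_i=\frac{\sqrt{-1}}{T_i}\sum_{j,l}\big(\Theta_{jl}(\xi)+o(1)\big)\frac{dz_j}{z_j}\wedge\frac{d\bar z_l}{\bar z_l}.
\]
\end{itemize}
\emph{Every polarized maximal degeneration $\{X_t\}$ satisfies $\heartsuit$ along any sequence $t_i\to0$}, with $T_i=|\log|t_i||$. The diameter bound is the main theorem of \cite{LT}. The asymptotic form of the metric is \cite[Theorem 4.8]{Li1}, whose hypothesis is verified in \cite{Li3,BL}; see \cite[Section 2]{Li3}.

Let $w_i$ be the modulus of the integral of $\Omega_i$ over a torus $\{|z_j|={\rm const}\}$, and put $\nu_i={\rm vol}/w_i$. For points $x_i\in X_i$, a subsequence of the frame bundles based over $x_i$ converges in the pointed $S^1$-equivariant measured Gromov-Hausdorff topology. The limit has a Laplacian, so \eqref{lap} defines an operator on its functions of weight $k$.

\begin{thm}\label{main1}
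Assume $\heartsuit$ and fix $k\ge1$. After passing to a subsequence, there are finitely many sequences of points $x^1_i,\ldots,x^N_i\in X_i$, with mutual distances tending to infinity, such that the following hold.
\begin{itemize}
\item[(i)] The frame bundles based over $x^m_i$ converge to a space $S^m$ whose space $W^m$ of $L^2$ functions of weight $k$ is nonzero. If the base points diverge from all the $x_i^m$, then no limit has a nonzero function of weight $k$.
\item[(ii)] Put $\Delta^m=\frac12(\Delta_{S^m}-k^2-kn)$ on $W^m$. Then
\[
\big(L^2(X_i,L_i^k;\nu_i),\Delta_{\delb}\big)\longrightarrow\bigoplus_{m=1}^N(W^m,\Delta^m)
\]
compactly in the sense of Kuwae and Shioya \cite{KS}. In particular each $\Delta^m$ has discrete spectrum, and all eigenvalues converge with their multiplicities.
\end{itemize}
\end{thm}

In view of \cite{H1}, the $x^m_i$ play the role of the Bohr-Sommerfeld points. Put $Z^m=S^m/S^1$. We may assume that $(X_i,D_i^{-2}g_i)$ converges to a compact space $Y$, the base of the expected fibration, and that $x^m_i\to y^m\in Y$.

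\begin{thm}\label{main2}
In Theorem \ref{main1} the following hold.
\begin{itemize}
\item[(i)] $\dim\ker\Delta^m\le1$, and for large $i$ equality holds for exactly $\dim H^0(X_i,L_i^k)$ indices $m$. Thus $H^0(X_i,L_i^k)$ has an orthonormal basis whose members concentrate within bounded distance of distinct points $x_i^m$.
\item[(ii)] If $\theta$ spans $\ker\Delta^m$, then $2\Delta^m$ is unitarily equivalent to the Laplacian of the metric measure space $(Z^m,|\theta|^2\cH^n)$.
\item[(iii)] If the tangent cone of $Y$ at $y^m$ is $\R^n$, then $Z^m=\R^n$, the operator $2\Delta^m$ is unitarily equivalent to $\Delta_{\R^n,k}$, and $y^l\ne y^m$ for $l\neq m$.
\end{itemize}
\end{thm}

In particular, if all $y^m$ are regular, then $N=\dim H^0(X_i,L_i^k)$ and the limit consists of $N$ harmonic oscillators. This is the conclusion of \cite{H2}, in arbitrary dimension. At a singular point $\ker\Delta^m$ may vanish (Remark \ref{example}). We do not determine whether $Z^m$ is then a cone, or whether it depends on the subsequence.

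The eigensections live at the scale $1$, which is intermediate between the size $D_i^{-1}$ of the fibers and the size $D_i$ of the base. The geometric input is therefore a theorem about all scales and all points.

\begin{thm}\label{main3}
Assume $\heartsuit$ and fix $0<\beta<1$. There is $C$ such that, for large $i$,
\[
C^{-1}(r/D_i)^n\le\Vol B(x,r)\le C(r/D_i)^n\qquad(x\in X_i,\ D_i^{-\beta}\le r\le D_i).
\]
For $r_i$ in this range, every limit of $(X_i,r_i^{-2}g_i,r_i^{-n}\nu_i,x_i)$ is an $\RCD(0,n)$ space with measure $\cH^n$, whose singular set has dimension at most $n-2$.
\end{thm}

For hyper-K\"ahler $4$-manifolds much finer information is known \cite{GW,SZ}. In general the Bishop-Gromov inequality only gives the exponent $2n$. The fibers are nearly calibrated by $\Omega$, and this improves the dimension in the Bochner formula to $n$, up to an error. The main point is that the error is summable over all scales. We combine this with Ni's entropy formula \cite{Ni} and the connectedness of regular sets \cite{CN}. The use of short loops goes back to \cite{BK,CGT}. The counting of non-conical scales follows Cheeger and Naber \cite{ChN}, and the lower bound of the energy by the holonomy comes from \cite{HY1}.

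The article is arranged as follows. Section \ref{sec:prelim} collects known results. In Section \ref{sec:local} we define good points and describe the metric near them. Theorem \ref{main3} is proved in Section \ref{sec:conv}. In Section \ref{sec:BS} we show that the holonomy of $L^k$ is small only near finitely many points. Theorems \ref{main1} and \ref{main2} are proved in Section \ref{sec:spec}.

\section{Frame bundles and limit spaces}\label{sec:prelim}
We usually drop the index $i$, and all statements are meant for large $i$. Constants $C,c>0$ do not depend on $i$, and $\Psi(\ep)$ denotes a quantity tending to $0$ with $\ep$. We write $v(x,r)=\Vol B(x,r)$, and $\omega_n$ for the volume of the unit ball of $\R^n$. The symbol $\Delta$ without an index means $\tr\nabla^2$.

\subsection{Frame bundles}
On $L^k$-valued $(0,1)$-forms the Bochner-Kodaira formula reads
\begin{equation}\label{BK}
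2\Delta_{\delb}=\nabla^*\nabla-kn+2k\ge2k .
\end{equation}
Hence the nonzero eigenvalues of $\Delta_{\delb}$ on sections are at least $k$.

We have ${\rm Ric}_{\hat g}\ge-\frac12$, so the frame bundles are precompact for the equivariant convergence of \cite{FY}. Suppose that they converge at finitely many base points which diverge from each other. Then the quadratic forms of $\Delta_{\delb}$ Mosco converge to the direct sum of the limit forms \cite[Propositions 3.14, 3.15]{HY1}. The convergence is called \emph{compact} if, moreover, every sequence of sections bounded in $H^{1,2}$ has a strongly $L^2$ convergent subsequence. On balls of fixed radius this always holds \cite{GMS}. Compact convergence implies that the limit has discrete spectrum, and that eigenvalues and eigenspaces converge \cite{KS}.

\subsection{Limits of Ricci-flat manifolds}
We freely use the Bishop-Gromov, Poincar\'e, Sobolev and mean value inequalities, the Cheng-Yau estimate, and the Gaussian bounds for the heat kernel and its derivatives \cite{LY}. The Bochner formula gives
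\begin{equation}\label{hess}
r^2\fint_{B(x,r)}|\nabla^2h|^2\le C\sup_{B(x,2r)}\big(|\nabla h|^2+r^2|\Delta h|^2\big).
\end{equation}
Let $(Z,\nu)$ be a limit of rescalings of the $X_i$ with renormalized measures. We need four facts.

(R1) \cite{CC1,CC3}. Call $B(x,r)$ \emph{$\ep$-Euclidean of dimension $d$} if $B(x,r/\ep)$ is $\ep r$-close to a ball of $\R^d$. Then there is a harmonic \emph{splitting map} $b\colon B(x,20r)\to\R^d$. It is a $\Psi(\ep)r$-approximation with $|\nabla b_j|<2$ and
\[
\fint_{B(x,20r)}\big(|\langle\nabla b_j,\nabla b_l\rangle-\delta_{jl}|+r^2|\nabla^2b|^2\big)\le\Psi(\ep).
\]
Conversely, harmonic maps whose Gram matrices tend to the identity in $L^1_{\rm loc}$ converge to the projection of a splitting $Z=\R^d\times Z'$.

(R2) \cite{CN,Ki}. There is an integer $d=\dim Z$ such that almost every point is \emph{regular}, that is, has the unique tangent cone $\R^d$. It is lower semicontinuous under convergence. Almost every pair of points is joined by a geodesic with the following property: for each $\ep$, all sufficiently small balls centered on it are $\ep$-Euclidean of dimension $d$. (See the proof of the Lie group theorem in \cite[Section 1]{CN}.)

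(R3) \cite{EKS,BGHZ,DG2}. If $Z$ satisfies the Bochner inequality with curvature $0$ and dimension $n$, then it is $\RCD(0,n)$. If also $\dim Z=n$, then $\nu$ is a multiple of $\cH^n$. In this case the density $\lim_{r\to0}\cH^n(B(z,r))/\omega_nr^n\le1$ is lower semicontinuous, and equals $1$ exactly at regular points. Near a point of density close to $1$, all small balls are almost Euclidean. If no tangent cone is a half-space, the singular set has dimension at most $n-2$.

(R4) \cite{DG1,AH}. Suppose that $Z$ is $\RCD(0,d)$ and $\nu(B(z,s))/s^d$ is constant. Then $Z$ is a cone with vertex $z$, and $h={\rm dist}(z,\cdot)^2/2$ satisfies $\Delta h=d$. On any fixed ball, $h$ is the uniform and strong $H^{1,2}$ limit of functions $h_i$ with $\Delta h_i=d$. For each fixed $s$ we have $|\nabla h_i|\le Cs$ on $B(x_i,s)$ for large $i$. Since $|\nabla^2h_i|^2=\frac12\Delta|\nabla h_i|^2$, the functions $|\nabla^2h_i|^2$ converge weakly to the constant $d$.

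\section{Local description of the metrics}\label{sec:local}
Fix $0<\kappa<1/5$. Take $\eta>0$ sufficiently small in terms of $n$ and $\kappa$, and put
\[
\Lambda=D^\eta,\qquad\delta=D^{-\kappa/2}\le\Lambda^{-n-10},\qquad R_j=\Lambda^{n+j}/D\quad(j=0,1,2,3).
\]
The noncollapsing at the scale of the fibers is measured by
\[
\phi(y)=\log\big(D^{2n}v(y,1/D)\big)\le C.
\]
The flow of a vector field $V$ distorts lengths and volumes at a rate at most $C\sup|\nabla V|$. With the Bishop-Gromov inequality, this shows that $\phi$ is locally Lipschitz and
\begin{equation}\label{Vphi}
|V\phi|(y)\le C\sup_{B(y,2/D)}|\nabla V| .
\end{equation}
For a function $h$ put
\[
[h]_y=\Big(\fint_{B(y,R_3)}|\nabla^2h|^2\Big)^{1/2}+R_3\sup_{B(y,R_3)}|\nabla\Delta h| .
\]
For a map $b$ to $\R^n$, let $e_1,\ldots,e_{2n}$ be the fields $\nabla b_j,J\nabla b_j$, and let $M$ be their Gram matrix.

\begin{definition}
A harmonic map $b$ from a neighborhood of $\overline{B(y,R_3)}$ to $\R^n$ with $|\nabla b_j|<2$ is a \emph{chart at $y$} if
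\[
\|M(y)-1\|<\tfrac14,\qquad[b]_y<D^{1-\kappa},\qquad\phi(y)>-\log\Lambda .
\]
\end{definition}

\begin{lem}\label{smooth}
If $b$ is a chart at $y$, then on $B(y,R_3/10)$ we have
\[
R_3|\nabla^2b|+R_3^2|{\rm Rm}|\le\delta,\qquad{\rm inj}\ge ce^{\phi(y)}/D .
\]
\end{lem}
\begin{proof}
In this proof the exponents of $\Lambda$ do not depend on $\eta$. Let $z\in B(y,R_3/8)$. For $s\le1/D$ the monotone function $\varrho(s)=v(z,s)/s^{2n}$ lies between $\Lambda^{-C}$ and $\omega_{2n}$. So, given $\ep$, there is $s\in[\Lambda^{-C(\ep)}/D,\ep/D]$ with $\varrho(\ep s)\le(1+\ep)\varrho(s/\ep)$.

The fields $e_a$ are divergence free and satisfy $\nabla^*\nabla e_a=0$. Hence the squared norm of any constant linear combination of them is subharmonic, and the average $\bar M$ of $M$ over $B(y,R_3/2)$ satisfies $\bar M\ge c(n)$. The Bishop-Gromov and Poincar\'e inequalities give
\begin{equation}\label{small}
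\fint_{B(z,s/\ep)}\big(s^2|\nabla e|^2+|M-\bar M|\big)\le\Lambda^{C(\ep)}D^{-\kappa}.
\end{equation}

We claim that the harmonic radius at $z$ is at least $cs$, provided $\ep=\ep(n)$ and the right side of \eqref{small} are small enough. Otherwise we get a sequence whose limit at the scale $s$ satisfies the hypothesis of (R4) with $d=2n$. Then $\nabla^2h_i-g\to0$ in $L^2$. The function $\langle\nabla h_i,e_a\rangle$ therefore has gradient $e_a+o(1)$ in $L^2$. So does its harmonic replacement, since ${\rm div}\,e_a=0$. By (R1) the limit is $\R^{2n}$, and this contradicts the regularity theorems of Colding \cite{Co} and Anderson \cite{An}.

We fix this $\ep$, and then take $\eta$ small. The tensors $\nabla^2b_j$ solve the Lichnerowicz equation, so interior estimates give
\[
|\nabla^2b|+D^{-1}|\nabla^3b|\le\Lambda^CD^{1-\kappa}\quad\text{at }z.
\]
Thus $M$ is almost constant on $B(y,R_3/8)$, and the $e_a$ form a frame. The Ricci identity bounds ${\rm Rm}(\cdot,\cdot)e_a$ by $C|\nabla^3b|$, which proves the first inequality. By \eqref{Vphi} with $V=e_a$, the function $\phi$ is constant up to $O(\delta)$. The second inequality now follows from \cite{CGT}.
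\end{proof}

Let $b$ be a chart at $y$, and denote by $\tilde B(s)$ the ball of radius $s$ about $0\in T_yX$. On $\tilde B(R_3/20)$ the map $\exp_y$ is a local diffeomorphism. The pullbacks of $g$, $J$ and $e_a$ differ from their values at $0$ by $O(\delta)$.

Put $\Gamma=\exp_y^{-1}(y)\cap\tilde B(R_3/100)$. For $\bv\in\Gamma$, lifting radial geodesics defines an isometric embedding $\tau_\bv$ of $\tilde B(R_3/100)$ with $\exp_y\circ\tau_\bv=\exp_y$ and $\tau_\bv(0)=\bv$. It preserves the frame, so $d\tau_\bv=1+O(\delta)$. Distinct points of $\Gamma$ are at least $c/(\Lambda D)\gg\delta R_3$ apart.

For $s\le R_3/500$, a point of $B(y,s)$ has at most $\#(\Gamma\cap\tilde B(3s))$ preimages in $\tilde B(s)$, and at least this many in $\tilde B(5s)$. Hence, for $f\ge0$,
\begin{equation}\label{cover}
c\fint_{\tilde B(s)}f\circ\exp_y\le\fint_{B(y,s)}f\le C\fint_{\tilde B(5s)}f\circ\exp_y .
\end{equation}
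The Lichnerowicz Laplacian of $\nabla^2h$ is $\nabla(\nabla\Delta h)$. The interior $C^{1/2}$ estimate on $\tilde B(R_3/500)$ therefore gives
\begin{equation}\label{holder}
|\nabla^2h|\le C[h]_y,\qquad{\rm osc}\,\nabla^2h(e_a,e_{a'})\le C\Lambda^{-1/2}[h]_y\qquad\text{on }B(y,100R_2).
\end{equation}
Together with \eqref{Vphi}, this yields
\begin{equation}\label{gradphi}
|\nabla\phi|(y)\le C[b]_y .
\end{equation}

\begin{definition}
Let $F=F(b,y)$ be the component through $y$ of $b^{-1}(b(y))\cap B(y,R_2)$. We call $y$ \emph{good} if, for some chart $b$ at $y$, the manifold $F$ is compact and $|\int_F\Omega|=w$. Denote by $G$ the set of good points, and put $G^c=G\cap\{\phi\ge c\}$.
\end{definition}

\begin{lem}\label{fiber}
Let $y$ be good with the chart $b$.
\begin{itemize}
\item[(i)] The intrinsic diameter $\ell$ of $F$ satisfies $\ell\le Ce^{-(n-1)\phi(y)}/D\le R_0$.
\item[(ii)] $B(y,10R_2)$ lies in a product neighborhood of $F$ on which $b$ is the projection to the second factor. If $b$ is a chart at a point $y'$ of this ball, then $y'$ is good.
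\item[(iii)] Every other chart at $y$ also satisfies the condition in the definition.
\end{itemize}
\end{lem}
\begin{proof}
The components of $\Omega$ and of $TF$ in the frame are constant up to $O(\delta)$. Also $TF$ is uniformly totally real, by the condition on $M$. So $\Vol(F)\le Cw\le CD^{-n}$. By Lemma \ref{smooth}, intrinsic balls of radius $s=ce^{\phi(y)}/D$ in $F$ have volume at least $cs^n$. This gives (i).

For (ii), move $F$ by the horizontal lifts of the radial lines of $\R^n$. The slices are isotopic to $F$ and have diameter at most $2R_0$.

For (iii), let $b'$ be another chart. Each $b'_j|_F$ has a critical point, and $\nabla b_j'$ has almost constant components. Hence $db'=A\,db+O(\delta)$ for a constant matrix $A$ with bounded inverse. So $F(b',y)$ is a graph over $F$ in the product neighborhood.
\end{proof}

Thus $G$ is open. We choose a chart measurably at each $y\in G$. Let $Q$ be the orthogonal projection onto $T_yF$, and put $P=1-Q$.

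For $\xi\in T_yF$ with $|\xi|\le R_2$, let $\gamma_\xi$ be the following loop in $F$. It first follows the geodesic of $F$ with initial vector $\xi$ for unit time, and then returns to $y$ by a path of length at most $\ell$. Its lift ends at a point $\bv\in\Gamma$ with
\begin{equation}\label{loop}
|\bv-\xi|\le2\ell+C\delta|\xi| .
\end{equation}

\begin{lem}\label{lag}
At a good point $y$ the following hold for every smooth function $h$.
\begin{itemize}
\item[(i)] $|QJQ|+|PJP|\le C\Lambda^{-2}$.
\item[(ii)] $|Q\nabla h|\le C\Lambda^{-1/2}\sup_{B(y,R_1)}(|\nabla h|+R_1|\Delta h|)$.
\item[(iii)] $|\tr(Q\nabla^2h)|\le C\Lambda^{-1/2}[h]_y$.
\end{itemize}
\end{lem}
\begin{proof}
(i) Let $\bv,\bv'\in\Gamma$ have length at most $2R_2$. The points $\tau_\bv(\bv')$ and $\tau_{\bv'}(\bv)$ of $\Gamma$ are $O(\delta R_2)$ apart, hence equal. So $[0,\bv]$, $[0,\bv']$, $\tau_{\bv'}[0,\bv]$ and $\tau_\bv[0,\bv']$ bound a disc, which $\exp_y$ maps to a torus. Its symplectic area is $\omega(\bv,\bv')+O(\delta R_2^2)$. This area lies in $2\pi\Z$ and tends to $0$, so it vanishes. Now apply \eqref{loop} with $|\xi|=R_2$. This bounds $QJQ$, and the bound for $PJP$ follows since $P$ and $Q$ have equal rank.

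(ii) By the $C^{1,1/2}$ estimate on $\tilde B(R_1)$, the oscillation along $F$ of the components of $\nabla h$ is bounded by the right side. Moreover $h|_F$ has a critical point.

(iii) The Lie derivative $\mathcal L_{\nabla h}\Omega$ is exact, so its integral over $F$ is zero. Since $\Omega$ is parallel, this form is a linear expression in $\nabla^2h$. By \eqref{holder}, its density on $F$ is constant up to $C\Lambda^{-1/2}[h]_y$. Hence the density at $y$ is bounded by this quantity. For an orthonormal basis $\xi_j$ of a Lagrangian plane,
\[
(\mathcal L_{\nabla h}\Omega)(\xi_1,\ldots,\xi_n)=\Omega(\xi_1,\ldots,\xi_n)\sum_j\big(\nabla^2h(\xi_j,\xi_j)+\sqrt{-1}\,\nabla^2h(\xi_j,J\xi_j)\big).
\]
By (i), $T_yF$ is within $C\Lambda^{-2}$ of such a plane. The real part of the sum gives (iii).
\end{proof}

The next lemma says that goodness spreads over almost Euclidean balls. Put $p=1+\kappa/2$.

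\begin{lem}\label{spread}
For every $\sigma>0$ there is $\ep>0$ with the following property. Let $B(x,r)$ be $\ep$-Euclidean of dimension $n$ with splitting map $b$, where $D^{-1+4\kappa}\le r\le D$. Suppose that $c\ge1-\log\Lambda$, and that $G^c$ fills a fraction at least $\sigma$ of the volume of $B(x,r)$. Then there is a Lipschitz function $\chi\colon B(x,10r)\to[0,1]$ such that $\{\chi>0\}\subset G^{c-1}$, $b$ is a chart at each point of $\{\chi>0\}$, and
\[
\fint_{B(x,10r)}(1-\chi)+r\Big(\fint_{B(x,10r)}|\nabla\chi|^p\Big)^{1/p}\le\sigma .
\]
\end{lem}
\begin{proof}
By (R1) and the doubling property, $r^2\fint[b]_y^2\,dy\le\Psi(\ep)$. Let $E=\{y;\,[b]_y\ge D^{1-\kappa}\}$ and $\chi_1=\min\{1,{\rm dist}(\cdot,E)/R_3\}$. By the Vitali lemma, the $R_3$-neighborhood of $E$ fills a fraction at most $CD^{2\kappa-2}r^{-2}$. Hence
\[
r^p\fint|\nabla\chi_1|^p\le C\Big(\frac r{R_3}\Big)^{p-1}\frac{D^{2\kappa-2}}{rR_3}\le CD^{-\kappa}.
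\]
Let $\chi_2$ be a Lipschitz function of $M$ which is $1$ for $\|M-1\|\le1/8$ and $0$ for $\|M-1\|\ge1/5$. Let $\chi_3=\min\{1,(\phi-c+1)_+\}$, and put $\chi=\chi_1\chi_2\chi_31_G$.

Where $\chi_1\chi_2\chi_3>0$, the map $b$ is a chart, and $1_G$ is locally constant by Lemma \ref{fiber}. So $\chi$ is Lipschitz. By \eqref{holder} and \eqref{gradphi}, $|\nabla\chi|\le|\nabla\chi_1|+C[b]_y$. This bounds the gradient term by $\Psi(\ep)+o(1)$.

On $G$ we have $\langle J\nabla b_j,\nabla b_l\rangle=o(1)$ by Lemma \ref{lag} (i), (ii). Therefore $\chi=1$ on a fraction at least $\sigma/2$ of $B(x,r)$, if $\ep$ is small. The Poincar\'e inequality then bounds $\fint(1-\chi)$ by $(\Psi(\ep)+o(1))/\sigma$.
\end{proof}

\section{Convergence}\label{sec:conv}
\subsection{Limits containing good points}
Let $\frac12D^{-1+5\kappa}\le r_i\le D$, and suppose that $(X_i,r_i^{-2}g_i,x_i)$ converges to $(Z,\nu,z)$ with renormalized measure.

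\begin{prop}\label{limit}
Assume that $\dim Z\ge n$. Assume also that, for some $A$, the set $G^{-\frac12\log\Lambda}$ fills a fraction of $B(x_i,Ar_i)$ which is bounded away from $0$.
\begin{itemize}
\item[(i)] $Z$ is an $\RCD(0,n)$ space, $r_i^{-n}\nu_i\to\cH^n$, and the singular set has dimension at most $n-2$.
\item[(ii)] For any $A,\ep>0$ and large $i$, there are finitely many balls $B(y_j,s_j)$ with
\[
s_j\le\ep r_i,\qquad\sum_jv(y_j,s_j)/s_j\le\ep\,v(x_i,r_i)/r_i,
\]
and a function $\Upsilon$ with $r_i\fint_{B(x_i,Ar_i)}\Upsilon\le C(A,\ep)$, with the following property. Every $y\in B(x_i,Ar_i)$ outside these balls is good, and has a chart with $[b]_y\le\Upsilon(y)$.
\end{itemize}
\end{prop}
\begin{proof}
\emph{Step 1: the dimension.} We claim that any limit at a scale $s_i\ge R_2$ has dimension at most $n$, if $G$ fills a definite fraction of some ball of radius comparable to $s_i$. Indeed, the limit of the measures restricted to $G$ has positive density at some regular point. Take splitting maps on a small ball about that point. Their gradients are almost orthonormal at some good point, and by Lemma \ref{lag} (ii) they almost lie in the image of $P$. This proves the claim. In particular $\dim Z=n$.

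\emph{Step 2: almost all points are good.} Let $\nu'$ and $\nu''$ be subsequential limits of the measures restricted to $G^{-\frac12\log\Lambda}$ and to $X\setminus G^{-\frac23\log\Lambda}$. By (R2) there is a point $z_0$ at which $\nu'$ has positive density, and which is joined to almost every point $z_1$ by a geodesic as in (R2).

Let $\sigma$ be small compared with this density, and take $\ep$ from Lemma \ref{spread}. For all small $s$ we can join $z_0$ to $z_1$ by a finite chain of $\ep$-Euclidean balls of radius $s$, with consecutive centers at distance less than $s$. Apply Lemma \ref{spread} successively to the corresponding balls in $X_i$. The threshold for $\phi$ decreases by $1$ at each step, while $\log\Lambda\to\infty$. Hence $\nu''(B(z_1,s))\le C\sigma\nu(B(z_1,s))$. Thus $\nu''$ has density $0$ almost everywhere, and $\nu''=0$.

\emph{Step 3: the Bochner inequality.} We rescale so that $r_i=1$ in this step. Let $f_i$ be obtained by running the heat flow for a fixed time from a convergent sequence of Lipschitz functions with bounded support. Then $\nabla f_i$, $\Delta f_i$ and $\nabla\Delta f_i$ are bounded, and they converge strongly in $L^2$ \cite{GMS,AH}. By \eqref{hess} and Lemma \ref{lag} (iii), $1_G\tr(Q\nabla^2f_i)\to0$ in $L^2_{\rm loc}$. On $G$ we have
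\[
|\nabla^2f_i|^2\ge\tfrac1n\big(\Delta f_i-\tr(Q\nabla^2f_i)\big)^2 .
\]
By Step 2, the integrated Bochner formula passes to the limit with dimension $n$. By (R3), $Z$ is $\RCD(0,n)$ and $\nu$ is a multiple of $\cH^n$.

\emph{Step 4: the normalization.} Let $y_i$ converge to a regular point, and let $s_i/r_i\to0$ slowly. Then $B(y_i,s_i)$ is $o(1)$-Euclidean, and $G^{-\frac23\log\Lambda}$ fills a fraction $1-o(1)$ of $B(y_i,20s_i)$. It suffices to show that
\begin{equation}\label{norm}
v(y_i,s_i)=(1+o(1))\,\omega_nws_i^n .
\end{equation}

Let $b$ be a splitting map. By Lemma \ref{lag}, $M\to1$ in mean. The level sets $b^{-1}(\xi)$, for regular values with $|\xi-b(y_i)|<s_i$, are closed and homologous. Let $\Pi$ be their common $\Omega$-period. The density of $db_1\wedge\cdots\wedge db_n\wedge\Omega$ has modulus $1$ where $M=1$, and its gradient is at most $C|\nabla^2b|$. The Poincar\'e inequality and integration along the level sets give
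\begin{equation}\label{period}
|\Pi|\,\omega_ns_i^n=(1+o(1))\,v(y_i,s_i).
\end{equation}

By Lemma \ref{spread} and the maximal inequality, there is a set $E$ filling a fraction $1-o(1)$ of $B(y_i,2s_i)$ with two properties. First, each point of $E$ is good with the chart $b$. Second, the averages of $|M-1|+1_{X\setminus G}$ over all balls of radius at most $s_i$ about it are $o(1)$.

Two points of $E$ with the same value of $b$ lie on the same fiber $F$. If their distance $\rho_i$ is at most $R_2$, this is Lemma \ref{fiber} (ii). Otherwise $\rho_i/s_i\to0$, and by (R1) the limit at the scale $\rho_i$ is $\R^n\times Z'$ with $Z'$ not a point. This contradicts Step 1.

By the coarea formula and \eqref{period}, some level set has volume $o(|\Pi|)$ outside $E$. It therefore consists of one good fiber and a set of volume $o(|\Pi|)$. Hence $|\Pi|=(1+o(1))w$, which proves \eqref{norm}.

\emph{Step 5: there is no boundary.} Suppose that a tangent cone is a half-space. Then suitable rescalings of $X_i$ converge to this half-space, and $G$ fills a fraction $1-o(1)$ of every ball. Take splitting maps on an interior ball which converge to the coordinates. Patch them with smooth Gromov-Hausdorff approximations. This gives smooth maps to $\R^n$ which converge to the inclusion of the half-space. Their regular level sets over a fixed large ball of $\R^n$ are closed and homologous. Some of them are empty, while those near the interior point have nonzero period by \eqref{period}. This is a contradiction, and (i) follows from (R3).

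\emph{Step 6: the covering.} Put $q=(1+p)/2\in(1,p)$. Let $B(x,r)$ and $\chi$ be as in Lemma \ref{spread}, and let $y\in\overline{B(x,r)}$ satisfy $\chi(y)=0$. Apply the Poincar\'e inequality on the balls $B(y,2^{-j}r)$ and sum over $j$. This produces $s\le r$ with
\[
s^p\fint_{B(y,s)}|\nabla\chi|^p\ge c\,(s/r)^{p-q}.
\]
By the Vitali lemma, $B(x,r)\cap\{\chi=0\}$ is covered by finitely many balls with
\begin{equation}\label{qsum}
\sum_jv(y_j,s_j)s_j^{-q}\le C\sigma^pv(x,r)r^{-q}.
\end{equation}
Fix $\sigma$ so small that $C\sigma^p\le1$, and that \eqref{qsum} forces $s_j\le r/2$ by the Bishop-Gromov inequality.

For any $\ep'>0$, the points of $\overline{B(z,A)}$ with density at most $1-\ep'$ form a compact set of dimension at most $n-2$. Cover it by finitely many small balls which contribute at most $\ep/2$ to the sum in (ii). If $\ep'$ is small, the rest is covered by finitely many balls $B(z_j,\rho_j)$ with this property: every ball of radius at most $\rho_j$ centered in $B(z_j,3\rho_j)$ is Euclidean enough for Lemma \ref{spread}.

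Transfer these balls to $X_i$ and fix a small $\rho>0$. Apply \eqref{qsum} to each of the latter balls, and then repeatedly to every resulting ball of radius at least $\rho r_i$. The hypothesis of Lemma \ref{spread} holds by Step 2. The sum of $v(y_j,s_j)s_j^{-q}$ never increases, so the process stops after a bounded number of applications. The final balls contribute at most $C\rho^{q-1}$ to the sum in (ii), with $C$ independent of $\rho$. We choose $\rho$ small, and let $\Upsilon$ be the sum of the functions $[b]_y$ over the splitting maps that were used.
\end{proof}

Under the same assumptions, let $\chi_i$ be the minimum of the functions $\min\{1,{\rm dist}(\cdot,B(y_j,s_j))/s_j\}$ for the balls in (ii). Then
\begin{equation}\label{cut}
\fint_{B(x_i,Ar_i)}\big(1-\chi_i+r_i|\nabla\chi_i|\big)\le C(A)\,\ep .
\end{equation}
These cutoff functions let us integrate by parts across $X\setminus G$.

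Suppose now that $Z$ is a cone with vertex $z$. Take $h=h_i$ from (R4), scaled to the metric $g_i$ so that $\Delta h=n$, and put $V=\nabla h$. On $G$ put
\[
\mathcal E(y)=|\nabla^2h-P|(y)+\Lambda^{-1/2}([h]_y+1).
\]
By (R4) and Lemma \ref{lag} (iii), the mean of
\[
1_G|\nabla^2h-P|^2=1_G\big(|\nabla^2h|^2-2\tr(P\nabla^2h)+n\big)
\]
over $B(x_i,Ar_i)$ tends to $0$. Hence so does the mean of $1_G\mathcal E$.

At a good point $y$, let $(m^{jl})$ be the inverse of the matrix $\langle\nabla b_j,\nabla b_l\rangle(y)$, and put
\[
V'=V-\sum m^{jl}(b_j-b_j(y))\nabla b_l .
\]
Write $d^ch=g(J\nabla h,\cdot)$, so that $dd^ch=g((J\nabla^2h+\nabla^2h\,J)\cdot,\cdot)$. By \eqref{holder} and Lemma \ref{lag} (i),
\begin{equation}\label{Vprime}
V'(y)=V(y),\qquad|\nabla V'|+|\omega-dd^ch|\le C\mathcal E(y)\quad\text{on }B(y,R_2).
\end{equation}
In particular \eqref{Vphi} gives $|V\phi|\le C\mathcal E$ on $G$.

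\begin{lem}\label{transport}
Under the assumptions of Proposition \ref{limit}, let $\psi_i$ be locally Lipschitz functions on $B(x_i,2Ar_i)$.
\begin{itemize}
\item[(i)] Suppose that $|\nabla\psi_i|(y)\le C([b]_y+1/r_i)$ for almost every good point $y$ and every chart $b$ at $y$. If $C_i\to\infty$, then the smaller of the fractions of $B(x_i,Ar_i)$ filled by $\{\psi_i\le0\}$ and by $\{\psi_i\ge C_i\}$ tends to $0$.
\item[(ii)] Suppose that $Z$ is a cone with vertex $z$, and that $|V\psi_i|\le C\mathcal E$ on $G$. Then for bounded Lipschitz $\zeta\colon\R\to\R$ and $0<s,s'\le A$,
\[
\fint_{B(x_i,sr_i)}\zeta(\psi_i)-\fint_{B(x_i,s'r_i)}\zeta(\psi_i)\to0 .
\]
\end{itemize}
\end{lem}
\begin{proof}
(i) The function $f=\chi_i\min\{1,(1-\psi_i/C_i)_+\}$ equals $\chi_i$ on the first set and $0$ on the second. By \eqref{cut}, $r_i\fint|\nabla f|\le C\ep+C(A,\ep)/C_i$. Apply the Poincar\'e inequality and let $\ep\to0$.

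(ii) For a test function $\xi$ of one variable, integrate $\chi_i\zeta(\psi_i)\,{\rm div}(\xi(h/r_i^2)V)$ by parts. Then let $i\to\infty$ and $\ep\to0$. We find that any weak limit $\bar\zeta$ of $\zeta(\psi_i)$ satisfies
\[
\int_Z\bar\zeta\,\big(2h\xi'(h)+n\xi(h)\big)\,d\cH^n=0,\qquad h={\rm dist}(z,\cdot)^2/2 .
\]
This says that the average of $\bar\zeta$ over the sphere of radius $s$ does not depend on $s$.
\end{proof}

\subsection{Proof of Theorem \ref{main3}}
Choose $\kappa$ with $\beta=1-5\kappa$. We say that $(H_r)$ holds if the following are true for every $x\in X$.
\begin{itemize}
\item[(a)] $c_0(r/D)^n\Vol(X)\le v(x,r)\le2\omega_nwr^n$. The constant $c_0=c_0(n)$ is fixed in Step 2.
\item[(b)] $B(x,r)\setminus G$ is covered by balls of radii $s_j\le r/2$ with $\sum v(y_j,s_j)/s_j\le v(x,r)/r$.
\item[(c)] $G^{-\frac12\log\Lambda}$ fills at least a third of $B(x,r)$.
\end{itemize}
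Let $r_*$ be the smallest of the numbers $2D,D,D/2,\ldots$ such that $r_*\ge D^{-\beta}$ and $(H_r)$ holds for all $r\in[r_*,D]$. We will prove $(H_r)$ for $r\in[r_*/2,D]$. It then follows that $r_*/2<D^{-\beta}$, and the theorem follows from (a) and Step 1. Here $\Vol(X)$ is comparable to $1$, by $\heartsuit$ and the Bishop-Gromov inequality.

\emph{Step 1: Proposition \ref{limit} applies whenever $r_i\in[r_*/2,D]$.} First let $r_i\ge cD$. In the region of $\heartsuit$ the functions $\log|z_j|$ are harmonic. After shrinking $U$, a linear transform $b$ of $T^{-1/2}(\log|z_j|)_j$ satisfies $\|M-1\|<1/8$. The region contains a ball of radius $cD$ on which $\phi\ge-C$, and on which $\fint|\nabla^2b|^2\le CD^{-2}$ by \eqref{hess}. So $b$ is a chart at all but a vanishing fraction of this ball. Its fibers are the tori $\{|z_j|={\rm const}\}$, so these points are good. Moreover the limit has an open subset which is bi-Lipschitz to a domain in $\R^n$, with measure comparable to the Lebesgue measure. Hence $\dim Z=n$.

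Next let $r_i/D\to0$. By (a), any tangent cone of $Z$ at infinity is Ahlfors $n$-regular, so it has dimension $n$. By (R2), $\dim Z\ge n$. The other assumption is (c).

Arguing by contradiction, we obtain (b) and the upper bound in (a) on $[r_*/2,D]$. In the same way, for each fixed $A$, the set $X\setminus G$ fills a fraction $o(1)$ of every ball of radius at least $r_*/A$, uniformly. Finally, we iterate (b) until all radii are less than $r_*$. This shows that
\begin{equation}\label{bad}
\Vol(B(x,r)\setminus G)\le(r_*/r)\,v(x,r)\qquad(r_*\le r\le D).
\end{equation}

\emph{Step 2: the lower volume bound.} Let $H=e^{-f}$ be the heat kernel at time $t$ based at $x$. Put
\[
\cN(x,\sqrt t)=\int fH-\log(wt^{n/2}),\qquad I=2t\int|\nabla f|^2H,\qquad\Xi=2t\nabla^2f .
\]
The Li-Yau estimates give $0\le I\le2n$ and
\begin{equation}\label{Nvol}
\big|\cN(x,r)-\log\big(v(x,r)/wr^n\big)\big|\le C(n).
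\end{equation}
As in \cite{Ni}, we have
\[
t\frac{d\cN}{dt}=\frac{I-n}2,\qquad t\frac{dI}{dt}=I-\int|\Xi|^2H,\qquad\int(\tr\Xi)H=I .
\]
On $G$ we use $|\Xi|^2\ge2\tr(P\Xi)-n$, and elsewhere $|\Xi|^2\ge2\tr\Xi-2n$. This gives
\[
t\frac{dI}{dt}\le n-I+\mathrm{err}(t),\qquad\mathrm{err}(t):=n\int_{X\setminus G}H+2\int_G|\tr(Q\Xi)|H .
\]

Now $H\tr(Q\Xi)=2t\big(|Q\nabla H|^2/H-\tr(Q\nabla^2H)\big)$. Apply Lemma \ref{lag} (ii), (iii) to $h=H$, together with the Gaussian bounds and \eqref{hess} on balls of radius $\sqrt t$. The second term of $\mathrm{err}$ is then at most $C\Lambda^{-1/2}$. By Step 1, the first term is uniformly $o(1)$ for $\sqrt t\ge r_*/A$. By \eqref{bad}, it is also at most $Cr_*/\sqrt t$. Since $\Lambda^{-1/2}\log D\to0$, we obtain
\[
\int_{(r_*/A)^2}^{D^2}\mathrm{err}(t)\frac{dt}t\to0\quad\text{for every }A .
\]
Solving the differential inequality from the time $(r_*/A)^2$ gives
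\[
\int_{(r_*/2)^2}^{D^2}(I-n)_+\frac{dt}t\le4nA^{-2}+o(1).
\]
As $A$ is arbitrary, we have proved that, uniformly in $x$,
\begin{equation}\label{mono}
\text{the positive variation of }\cN(x,\cdot)\text{ on }[r_*/2,D]\text{ tends to }0 .
\end{equation}
By \eqref{Nvol}, $v(x,r)\ge c(n)(r/D)^n\Vol(X)$ on this interval. We take $c_0=c(n)$, and (a) is proved.

\emph{Step 3: conical scales.} By (a) and \eqref{Nvol}, $\cN$ is bounded. So its total variation is bounded by \eqref{mono}. Call $(x,r)$ \emph{$\ep$-pinched} if $[\ep r,r/\ep]\subset[r_*/2,D]$ and $\cN(x,\cdot)$ oscillates by at most $\ep$ on this interval. For each $x$,
\begin{equation}\label{pinch}
\text{the non-$\ep$-pinched }r\in[r_*/2,D]\text{ meet at most }K(\ep)\text{ dyadic intervals.}
\end{equation}

Suppose that $(x_i,r_i)$ is $\ep_i$-pinched with $\ep_i\to0$. Then the limit $Z$ is a cone with vertex $z$. Indeed, heat kernels converge \cite{CC3,GMS}, so the corresponding function $\cN$ of $(Z,\cH^n,z)$ is constant. At the vertex of a cone of density $\vartheta$ this function equals $\log\vartheta+\frac n2\log(4\pi e)$. Thus the tangent cones of $Z$ at $z$ and at infinity have the same density, and (R4) applies.

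\emph{Step 4: the lower bound for $\phi$.} Let $\mu(x,r)$ be a median of $\phi$ on $B(x,r)$. We use \eqref{gradphi} and Lemma \ref{transport} (i), and argue by contradiction. For every $\sigma>0$ we obtain $C_\sigma$ such that
\begin{equation}\label{tightphi}
|\phi-\mu(x,r)|\le C_\sigma\quad\text{on a fraction }1-\sigma\text{ of }B(x,2r),
\end{equation}
for all $x$ and all $r\in[r_*/2,D]$. In particular $\mu(x,D)\ge-C$, and $\mu$ changes by at most $C$ when $r$ is at most doubled.

Next we use Lemma \ref{transport} (ii), \eqref{tightphi} and Step 3. There is a constant $C_0$ such that, for every $A$, there is $\ep>0$ for which
\[
|\mu(x,r)-\mu(x,Ar)|\le C_0\quad\text{whenever }(x,r)\text{ is }\ep\text{-pinched}.
\]
The constant $C_0$ does not depend on $A$. We descend from $D$ to $r$ in steps of ratio $A$, and use \eqref{pinch}. Taking $A$ large, we obtain for every $\lambda>0$
\begin{equation}\label{drift}
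\mu(x,r)\ge-C_\lambda-\lambda\log(D/r)\qquad(r_*/2\le r\le D).
\end{equation}
With $\lambda=\eta/8$ this exceeds $-\frac12\log\Lambda$. Since $G$ fills a fraction $1-o(1)$ of $B(x,r)$, (c) follows. \qed

\section{Bohr-Sommerfeld points}\label{sec:BS}
From now on $\kappa=1/6$, so the results of Section \ref{sec:conv} hold at all scales between $D^{-1/6}$ and $D$. We also fix $k$.

Let $\nabla'$ be a unitary connection on a line bundle over $B(y,R_2)$, with curvature $F'$. For a loop $\gamma$ of length $|\gamma|$, let $\angle(\gamma)\in[0,\pi]$ be the angle of its holonomy. Put
\[
a(\nabla';y)=\max\Big\{1,\ \sup_\gamma\frac{\angle(\gamma)}{|\gamma|}\Big(1+\frac{|\gamma|}{R_1}\Big)^{-2/\eta}\Big\},
\]
where $\gamma$ runs over the loops at $y$ with $|\gamma|\le R_2$. Loops with $|\gamma|\ge R_2/2$ contribute less than $1$. Moving the loops by the flow of a vector field $V$, we see that $a(\nabla';\cdot)$ is locally Lipschitz and
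\begin{equation}\label{Va}
|Va(\nabla';\cdot)|(y)\le C\,a(\nabla';y)\sup_{B(y,R_2)}|\nabla V|+C\sup_{B(y,R_2)}|V||F'| .
\end{equation}

Write $a(y)$ for the value at the connection of $L^k$. Let $\alpha(x,r)$ be a median of $a$ on $B(x,r)$. Boundedness of $\alpha(x_i,1)$ is a quantitative Bohr-Sommerfeld condition for the fibers near $x_i$.

Taking $V=e_a$ in \eqref{Va}, we see that $\log(a+r)$ satisfies the hypothesis of Lemma \ref{transport} (i) at the scale $r$. So for $1\le r\le D$,
\begin{equation}\label{tighta}
C_\sigma^{-1}\le\frac{a+r}{\alpha(x,r)+r}\le C_\sigma\quad\text{on a fraction }1-\sigma\text{ of }B(x,2r).
\end{equation}

\begin{lem}\label{energy}
For every $\ep>0$ there is $\alpha_0$ such that, if $\alpha(x,1)\ge\alpha_0$, then every section $f$ of $L^k$ satisfies
\[
\int_{B(x,1)}|f|^2\le\ep\int_{B(x,2)}\big(|f|^2+|\nabla f|^2\big).
\]
\end{lem}
\begin{proof}
Let $y$ be good with $a(y)>1$. Choose a loop with $\angle(\gamma)\ge a(y)|\gamma|/2$, and let its lift end at $\bv\in\Gamma$. For $u\in\tilde B(5R_2)$, the segment $[u,\tau_\bv u]$ projects to a loop of length at most $3|\gamma|$. It is joined to $\gamma$ by a cylinder of area at most $CR_2|\gamma|$. So its holonomy angle is at least $a(y)|\gamma|/4$; in particular $\bv\neq0$. Therefore
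\[
a(y)\,|f|(u)\le C\int_0^1|\nabla f|\big((1-s)u+s\tau_\bv u\big)\,ds .
\]
We square this, integrate in $u$, and use \eqref{cover}. The result is
\[
a(y)^2\int_{B(y,R_2)}|f|^2\le C\int_{B(y,10R_2)}|\nabla f|^2 .
\]

A covering of bounded multiplicity now bounds the integral of $|f|^2$ over $G\cap\{a\ge a_0\}\cap B(x,1)$ by $Ca_0^{-2}\int_{B(x,2)}|\nabla f|^2$. If $\alpha_0$ is large in terms of $a_0$ and $\sigma$, then by \eqref{tighta} the rest of $B(x,1)$ has volume at most $C\sigma v(x,1)$. By the Sobolev inequality for $|f|$, its contribution is at most $C\sigma^{1/n}\int_{B(x,2)}(|f|^2+|\nabla f|^2)$.
\end{proof}

\begin{prop}\label{count}
There are $\ep_0>0$ and $N_0$ with the following property. Along any subsequence, let $x_i^1,\ldots,x_i^N$ have mutual distances tending to infinity, and let all $\alpha(x_i^m,1)$ be bounded. Then, for $l\ne m$ and large $i$, the pair $(x_i^m,{\rm dist}(x^m_i,x^l_i))$ is not $\ep_0$-pinched. Moreover $N\le N_0$.
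\end{prop}
\begin{proof}
Suppose that a limit at the scale $r_i\ge1$ is a cone with vertex $\lim x_i$, and take $h$ and $V$ as in Section \ref{sec:conv}. Put
\[
a'=a(\nabla+\sqrt{-1}\,k\,d^ch;\,\cdot\,).
\]
The curvature of this connection is $-\sqrt{-1}\,k(\omega-dd^ch)$. For each fixed $s$ we have
\begin{equation}\label{aa}
|a'-a|\le C\,sr_i\quad\text{on }B(x_i,sr_i),
\end{equation}
with $C$ independent of $s$. Apply \eqref{Va} to the field $V'$ of \eqref{Vprime}. If $c_i/r_i$ is bounded away from $0$, we get $|V\log(a'+c_i)|\le C\mathcal E$ on $G$. So Lemma \ref{transport} (ii) applies to $\log(a'+c_i)-\log c_i$.

\emph{Step 1: $\alpha$ grows linearly.} In the situation above, fix $A$ and take $c_i=\alpha(x_i,r_i)+Ar_i$. By \eqref{aa}, $a'\le Cc_i$ on half of $B(x_i,r_i)$. Hence $a'\le Cc_i$ on a third of $B(x_i,Ar_i)$, and the same holds for $a$. By \eqref{tighta},
\[
\alpha(x_i,Ar_i)\le C_0\big(\alpha(x_i,r_i)+Ar_i\big),
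\]
with $C_0\geq 1$ independent of $A$. By contradiction, this inequality holds at all $\ep(A)$-pinched pairs.

Take $A=2C_0$ and put $\alpha_j=A^{-j}\alpha(x,A^j)$. At pinched scales we have $\alpha_{j+1}\le\alpha_j/2+C_0$. At the others we have $\alpha_{j+1}\le C(\alpha_j+1)$ by \eqref{tighta}, and their number is bounded by \eqref{pinch}. Thus $\alpha_j\le C(1+2^{-j}\alpha(x,1))$. So there is a constant $C_1$, independent of the points $x^m_i$, such that
\begin{equation}\label{linear}
\alpha(x^m_i,r)\le C_1r\qquad(r_0\le r\le D).
\end{equation}
Here $r_0$ depends only on the bound for $\alpha(x_i^m,1)$.

\emph{Step 2: the existence of $\ep_0$.} Otherwise a diagonal argument gives points $x_i,x_i'$ at distance $r_i\to\infty$, and numbers $\ep_i\to0$, with two properties. The pair $(x_i,r_i)$ is $\ep_i$-pinched, and \eqref{linear} holds at both points for $r\in[\ep_ir_i,r_i]$. The limit at the scale $r_i$ is a cone with vertex $\lim x_i$, and $r_i/D\to0$.

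Fix $\sigma$ and $s$. By \eqref{linear}, \eqref{tighta} and \eqref{aa}, $a'\le C_\sigma sr_i$ on a fraction $1-\sigma$ of $B(x_i,sr_i)$. By Lemma \ref{transport} (ii), the same holds on a fraction $1-2\sigma$ of $B(x_i,2r_i)$, with a larger $C_\sigma$ independent of $s$. Letting $s\to0$ and then $\sigma\to0$, we see that
\[
a'/r_i\to0\quad\text{in measure on }B(x_i,2r_i).
\]

Now use Lemma \ref{fiber} (i), \eqref{tightphi}, and \eqref{drift} with $\lambda=1/(2n-2)$. On a fraction $1-\sigma$ of this ball they give $r_i\ell\le C_\sigma(r_i/D)^{1/2}$. Thus $r_i\ell\to0$ in measure.

Consider a good point $y$ at which $r_i\ell$ is small and $|\nabla h|\ge r_i/2$. By Lemma \ref{lag} (i), (ii), $J\nabla h$ is almost tangent to $F$. By the proof of that lemma, its components vary by $o(r_i)$ along $F$. Take the loop $\gamma_\xi$ with $\xi$ in the direction of $QJ\nabla h$ and $|\xi|=100\ell$. It has length at most $101\ell\ll R_1$, and
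\[
90\,k\ell\,|\nabla h|\le k\oint_{\gamma_\xi}d^ch\le\pi .
\]
The middle term is the difference of the holonomy angles of the two connections. Hence $a(y)+a'(y)\ge k|\nabla h|/2\ge r_i/4$.

For small fixed $s$, these points fill a fraction $1-o(1)$ of $B(x_i',sr_i)$. Therefore $\alpha(x_i',sr_i)\ge r_i/5$. For $s<1/(5C_1)$ this contradicts \eqref{linear}.

\emph{Step 3: the bound on $N$.} By Step 2 and \eqref{pinch}, the distances from any $x_i^m$ to the other points meet at most $K=K(\ep_0)$ dyadic intervals. A finite set with this property has at most $C(n)^K$ elements. To see this, let $d$ be its diameter, and divide it into $C(n)$ pieces of diameter at most $d/8$ by the doubling property. Every point is at distance at least $d/2$ from some other point. So each piece has the same property with $K-1$, and we conclude by induction.
\end{proof}

\section{The spectral structures on the limit spaces}\label{sec:spec}
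All integrals in this section are taken with respect to $\nu_i$. By Theorem \ref{main3}, the $\nu_i$-measure of every unit ball is comparable to $1$.

\begin{proof}[Proof of Theorem \ref{main1}]
Choose a subsequence and points $x_i^1,\ldots,x_i^N$ as in Proposition \ref{count}, with $N$ as large as possible among all subsequences. We may assume that the frame bundles based over them converge.

By maximality, for every $\alpha_0$ there is $A$ such that $\{x;\,\alpha(x,1)\le\alpha_0\}\subset\bigcup_mB(x_i^m,A)$ for large $i$. Cover the complement of this union by unit balls centered in it, with bounded multiplicity, and sum the inequalities of Lemma \ref{energy}. For every $\ep$ we obtain $A$ such that
\begin{equation}\label{tail}
\int_{X\setminus\bigcup_mB(x_i^m,A)}|f|^2\le\ep\int_X\big(|f|^2+|\nabla f|^2\big)
\end{equation}
for all sections $f$ and all large $i$. Together with the Mosco convergence and the compactness on fixed balls, this proves (ii).

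Now take base points which diverge from all $x^m_i$. A compactly supported $H^{1,2}$ function of weight $k$ on the limit is a strong limit of sections with bounded energy. It vanishes by \eqref{tail}, and such functions are dense. Finally we discard the indices with $W^m=0$. This proves (i).
\end{proof}

The next lemma expresses that the limit polarization is real.

\begin{lem}\label{real}
Fix $s>0$. Let $f_i$ be smooth complex functions on $B(y_i,2s)$ which are bounded in $L^2$. If $\delb f_i\to0$ in $L^2$, then $df_i\to0$ in $L^2$ on $B(y_i,s)$.
\end{lem}
\begin{proof}
Let $f_i'$ be the harmonic replacement of $f_i$ on $B(y_i,3s/2)$. The K\"ahler identity $\Delta=-2\delb^*\delb$ gives $\|d(f_i-f_i')\|\le\sqrt2\|\delb f_i\|$. So we may assume that $f_i$ is harmonic, and then its gradient is bounded on $B(y_i,5s/4)$. By Lemma \ref{lag} (ii), $Q\nabla f_i\to0$ on $G$. On the other hand $\nabla{\rm Im}f_i-J\nabla{\rm Re}f_i\to0$ in $L^2$. By Lemma \ref{lag} (i), both gradients tend to $0$ in $L^2$ on $G$. The complement of $G$ has measure $o(1)$.
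\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
(i) By the spectral gap and Theorem \ref{main1}, $H^0(X_i,L_i^k)$ converges to $\bigoplus_m\ker\Delta^m$. It remains to show that $\dim\ker\Delta^m\le1$.

Let $0\ne\theta\in\ker\Delta^m$ be the limit of holomorphic sections $\theta_i$. These are eigenfunctions on the frame bundles, so they and their gradients are uniformly bounded. For large $C$ the function $U_i=C-\log|\theta_i|\ge1$ satisfies $\Delta U_i\le kn$. By the weak Harnack inequality it is bounded in $L^1$ on fixed balls about $x^m_i$. Testing the inequality with $1/U_i$ times a squared cutoff function, we also bound $\nabla\log U_i$ in $L^2$. Consequently
\begin{equation}\label{uc}
\theta\neq0\text{ almost everywhere},\qquad\log(C-\log|\theta|)\in H^{1,2}_{\rm loc}(Z^m).
\end{equation}

Let $\theta'=\lim\theta_i'$ be another element of the kernel. Apply Lemma \ref{real} to $\theta_i'/\theta_i$ near a point where $\theta\ne0$. Then $\theta'-c\theta$ vanishes on an open set for some constant $c$. By \eqref{uc} it vanishes identically.

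(ii) By \eqref{uc}, $\varphi\mapsto\varphi\theta$ is a unitary map from $L^2(Z^m,|\theta|^2\cH^n)$ onto $W^m$. Let $\varphi$ be compactly supported with bounded gradient and Laplacian. Approximate it strongly in $H^{1,2}$ by functions $\varphi_i$ with uniform bounds of the same kind \cite{AH}. Then
\[
2\int|\delb(\varphi_i\theta_i)|^2=\int\big(|\nabla\varphi_i|^2-2\omega(\nabla{\rm Re}\,\varphi_i,\nabla{\rm Im}\,\varphi_i)\big)|\theta_i|^2 .
\]
The second term tends to $0$ by Lemma \ref{lag} (i), (ii). Thus the form of $2\Delta^m$ at $\varphi\theta$ is $\int|\nabla\varphi|^2|\theta|^2$. By density the same holds for all compactly supported $\varphi\in H^{1,2}$.

These functions $\varphi\theta$ are dense in the form domain. Indeed, bounded functions $f$ with compact support are dense. Put $\chi_j=\min\{1,(j+1-\log(C-\log|\theta|))_+\}$. By \eqref{uc}, $\chi_jf\to f$ in $H^{1,2}$. Moreover $\chi_jf/\theta$ is a compactly supported $H^{1,2}$ function on $Z^m$.

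(iii) Suppose that $y^m$ is regular. As $s\to0$, the limit $\lim_i\cN(x^m_i,sD)$ tends to the Euclidean value $\frac n2\log(4\pi e)$. This is the largest possible value, since densities are at most $1$. By \eqref{mono}, $\cN(x_i^m,r_i)$ tends to this value whenever $r_i/D\to0$ and $r_i$ is bounded away from $0$. Hence $Z^m=\R^n$. Also, all scales $1\le r_i\ll D$ are $\ep_0$-pinched for large $i$. By Proposition \ref{count}, $y^l\neq y^m$ for $l\ne m$.

Take splitting maps $b$ on larger and larger balls about $x^m_i$. On fixed balls, $\nabla^2b\to0$ in $L^2$. Also $M\to1$ in $L^1$, by Lemma \ref{lag}.

Let $\lambda$ be the lowest eigenvalue of $\Delta^m$. By Theorem \ref{main1} there are normalized eigensections $f_i$, with eigenvalues $\lambda_i\to\lambda$, whose limit has a nonzero component $f\in W^m$. By \eqref{BK},
\[
\nabla^*\nabla\,\delb f_i=(2\lambda_i+kn-2k)\,\delb f_i .
\]
Thus $\delb f_i$ is bounded in $H^{1,2}$, and it is bounded pointwise as before. Put $u_i=(\delb f_i)(\nabla b_j)$. Since $\nabla^*\nabla(\nabla b_j)=0$, we have
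\[
\big|\nabla^*\nabla u_i-(2\lambda_i+kn-2k)u_i\big|\le2|\nabla\delb f_i||\nabla^2b|,
\]
and the right side tends to $0$ in $L^1_{\rm loc}$. A subsequential limit $u$ of $u_i$ therefore lies in the form domain of $\Delta^m$, and satisfies $\Delta^mu=(\lambda-k)u$. So $u=0$. As this holds for every $j$, we get $\delb f_i\to0$ in $L^2_{\rm loc}$. Hence $\lambda f=0$, and $\ker\Delta^m\ne0$.

Let $\theta=\lim\theta_i$ span the kernel. Since $L^k$ has curvature $-\sqrt{-1}\,k\omega$,
\[
\big|\delb\big(\nabla_{\nabla b_j}\theta_i+kb_j\theta_i\big)\big|\le C|\nabla^2b||\nabla\theta_i| .
\]
Divide the section in parentheses by $\theta_i$, apply Lemma \ref{real}, and take the real part. We find that $\partial_{y_j}\log|\theta|+ky_j$ is constant on each component of $\{\theta\ne0\}\subset\R^n$. So on such a component $|\theta|^2=ce^{-k\|y-y_0\|^2}$. This function has no zeros, so the component is all of $\R^n$. By (ii), $2\Delta^m$ is unitarily equivalent to $\Delta_{\R^n,k}$.
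\end{proof}

\begin{rem}\label{example}
At a singular point of $Y$ the kernel can vanish. Let $E=\C/(\Z+\sqrt{-1}\,T\Z)$ with $T\to\infty$. Let $X$ be the quotient of $E^3$ by the free involution $(z_1,z_2,z_3)\mapsto(z_1+\frac12,-z_2,-z_3)$. A product of symmetric line bundles of degrees $2,1,1$ descends to $X$. For $k=1$ there are two Bohr-Sommerfeld tori in $E^3$, and the involution acts on their ground states by opposite signs. So $N=2$, and both spaces $Z^m$ are $\R\times(\R^2/\pm1)$. One summand consists of the states of the oscillator which are even on $\R^2$, and the other of the odd states. Accordingly $\dim H^0(X,L)=1$.
\end{rem}

\end{document}
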